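\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Algorithm}[Theorem]{Algorithm}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ncs}{\mathbf{s}}
\newcommand{\qs}{\mathcal{S}}
\newcommand{\atom}{\mathcal{A}}
\newcommand{\dem}{\mathcal{K}}
\newcommand{\Hive}{\mathcal{H}}
\newcommand{\down}{\mathfrak{d}}
\newcommand{\add}{\mathfrak{e}}
\newcommand{\cmp}{\mathfrak{c}}
\newcommand{\sha}{\mathrm{sh}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\head}{\mathrm{head}}
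\newcommand{\tail}{\mathrm{tail}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}

\begin{document}
\title[A hive rule for noncommutative Schur functions]{A hive rule for noncommutative Schur functions and the multiplicity-free right Pieri rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Tewari's right Pieri rule to a polyhedral rule for the product of any two noncommutative Schur functions. Every integer hive contributes one term, and two sorting networks read this term off the face containing the hive. The same rule expands a Demazure atom in two sets of variables. We deduce that noncommutative Littlewood-Richardson coefficients are piecewise polynomial, and polynomial under stretching. We also find the largest coefficient that right multiplication by $\ncs_\beta$ can produce. It equals $1$ exactly when $\beta$ rearranges to a hook or to a shape with at most two columns.
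\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The purpose of this article is to describe the structure constants of the noncommutative Schur functions by counting lattice points. For the classical Littlewood-Richardson coefficients $c_{\lambda\mu}^{\nu}$ such a description is given by hives \cite{KT,PV}. It reveals properties that are hard to see from jeu de taquin, among them saturation \cite{KT} and the piecewise polynomial dependence on $\lambda,\mu,\nu$ \cite{Rassart}; see also \cite{DW}.

The noncommutative Schur functions $\ncs_\alpha$ of Bessenrodt, Luoto and van Willigenburg \cite{BLvW} are dual to the quasisymmetric Schur functions of \cite{HLMvW}. Write
\[
\ncs_\alpha\cdot\ncs_\beta=\sum_\gamma C_{\alpha\beta}^{\gamma}\,\ncs_\gamma .
\]
By \cite{BLvW}, the number $C_{\alpha\beta}^{\gamma}$ counts skew composition tableaux with a prescribed rectification. Tewari \cite{Tewari} described backward jeu de taquin slides on composition tableaux, and obtained from them an explicit multiplicity-free expansion when $\beta$ is a row or a column. This is the right Pieri rule. Rules for other special cases appear in \cite{BTvW,RTvW}. The most explicit general rule that we know is due to Richmond and Tewari \cite{RT}. They apply a sequence of crystal reflections, depending on $\alpha$, to each classical Littlewood-Richardson tableau, and then rebuild the result box by box as a composition tableau with inner shape $\beta$.

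We show that neither step is needed. The composition $\gamma$ contributed by a Littlewood-Richardson tableau is determined by which hive inequalities are tight. Moreover, $\gamma$ is the concatenation of a head, which does not depend on the order of the parts of $\beta$, and a tail, which does not depend on the order of the parts of $\alpha$. Each is the output of a sorting network. Thus every $C_{\alpha\beta}^{\gamma}$ counts the lattice points in a union of relatively open faces of one hive polytope. We draw two consequences. The first is the noncommutative analogue of the polynomiality theorems of \cite{DW,Rassart}. The second is a sharp bound on $C_{\alpha\beta}^{\gamma}$, which determines all $\beta$ that have a multiplicity-free right Pieri rule. There are many besides rows and columns.

The idea of reading a word in simple transpositions from the tight inequalities of a Gelfand-Tsetlin pattern is due to Kogan \cite{Kogan}, and was applied to Demazure characters in \cite{KST}. Kushwaha, Raghavan and Viswanath \cite{KRV} used Kogan faces of the hive polytope for a different refinement of $c_{\lambda\mu}^{\nu}$, which depends on one permutation and involves one family of inequalities. Our rule involves two families at once. We prove it for the restriction of a Demazure atom to two sets of variables. For Demazure crystals, a restriction theorem is given in \cite{BMP}. Related rules, for multiplying an atom by a symmetric polynomial, are in \cite{HLMvW2,DJL}.

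Sections \ref{sec:sym} and \ref{sec:nsym} collect the background, and Section \ref{sec:operators} defines the operators we use. All results are stated in Section \ref{sec:results}. The hive rule, Theorem \ref{thm:hive}, is proved in Section \ref{sec:proof}, starting from Tewari's description of a single slide. Polynomiality, Theorem \ref{thm:poly}, is proved in Section \ref{sec:poly}. The bounds on multiplicities, Theorem \ref{thm:mult}, are proved in Section \ref{sec:mult}.

\section{Background on symmetric functions}\label{sec:sym}
The facts on words and tableaux in this section can be found in \cite{Fulton,Sagan}. We write $\NN=\{0,1,2,\ldots\}$ and $[m]=\{1,\ldots,m\}$.

\subsection{Partitions and tableaux}
Partitions are padded with zeros whenever convenient. A skew shape $\eta/\kappa$ is a \emph{horizontal strip} if $\eta_1\geq\kappa_1\geq\eta_2\geq\kappa_2\geq\cdots$. By a \emph{tableau} we mean a semistandard Young tableau. Reversing the inequalities in its definition gives a \emph{semistandard reverse tableau} (SSRT). The number of standard tableaux of shape $\lambda$ is $f^\lambda$. The tableau of shape $\lambda$ whose $k$-th row contains only the letter $k$, for every $k$, is $Y_\lambda$.

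\subsection{Insertion}\label{sub:insertion}
Let $P(W)$ be the insertion tableau of a word $W$, and $\sha(W)$ its shape. Knuth equivalence, written $\equiv$, is compatible with concatenation. We identify a tableau with its row reading word, which is Knuth equivalent to its column reading word. A word is \emph{reverse lattice} if the content of each suffix is a partition. We have $W\equiv Y_\nu$ if and only if $W$ is reverse lattice with content $\nu$.

A \emph{row} is a weakly increasing word, possibly empty. If a row is appended to a word one letter at a time, then the shape grows by a horizontal strip whose boxes appear from left to right. The same holds if a row is prepended one letter at a time, starting with its last letter.

An \emph{$m$-tuple} is a sequence of rows $\bW=(R_m,\ldots,R_1)$, always indexed from the right. Put $P(\bW)=P(R_m\cdots R_1)$, with shape $\sha(\bW)$. Let $Q(\bW)$ be the SSRT with entry $r$ in the boxes created during the insertion of $R_r$. By the RSK correspondence, $\bW\mapsto(P(\bW),Q(\bW))$ is a bijection from $m$-tuples to pairs consisting of a tableau and an SSRT of the same shape, the latter with entries in $[m]$.

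A word $W$ is regarded as the $|W|$-tuple of its letters. For a letter $v$, a theorem of Sch\"utzenberger \cite[Section 3.9]{Sagan} says that $Q(vW)$ arises from $Q(W)$ by a backward jeu de taquin slide starting at the box $\sha(vW)/\sha(W)$, followed by writing $|W|+1$ in the vacated corner.

\subsection{Hives}\label{sub:hives}
Throughout, $a$ and $b$ are positive integers and $n=a+b$. Let $\lambda\in\NN^a$, $\mu\in\NN^b$ and $\nu\in\NN^n$ be partitions. For a real $n\times b$ matrix $X=(x_{k,j})$, extended by zeros to all $k,j\geq1$, put
\[
\lambda^{(j)}_k=\lambda_k+\sum_{s\leq j}x_{k,s},\qquad
y_{k,j}=\sum_{r<k}x_{r,j}-\sum_{r\leq k}x_{r,j+1}.
\]
Let $\Hive(\lambda,\mu,\nu)$ be the polytope of matrices with row sums $\nu_k-\lambda_k$ and column sums $\mu_j$ such that
\begin{equation}\label{eq:hive}
x_{k,j}\geq0,\qquad y_{k,j}\geq0,\qquad \lambda^{(j)}_{k+1}\leq\lambda^{(j-1)}_k\qquad(k,j\geq1).
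\end{equation}
Its set of integer points is $\Hive_\ZZ(\lambda,\mu,\nu)$. These points encode the Littlewood-Richardson tableaux of shape $\nu/\lambda$ and content $\mu$, with $x_{k,j}$ the number of letters $j$ in row $k$, so there are $c_{\lambda\mu}^{\nu}$ of them. The partial sums $\sum_{r\leq k}\lambda^{(j)}_r$ identify $\Hive(\lambda,\mu,\nu)$ with the usual hive polytope \cite{PV}, and we call its points \emph{hives}.

For an integer hive $X$, let $V_X$ be the filling of $\mu$ whose $j$-th row is weakly increasing and has $x_{k,j}$ letters $k$. The second family in \eqref{eq:hive} says that $V_X$ is a tableau, and the third says that $V_XY_\lambda$ is reverse lattice. Thus $X\mapsto V_X$ is a bijection
\begin{equation}\label{eq:companion}
\Hive_\ZZ(\lambda,\mu,\nu)\longrightarrow\{\text{tableaux $V$ of shape $\mu$}: VY_\lambda\equiv Y_\nu\}.
\end{equation}
The third family also shows that $\lambda^{(j)}$ is a partition with at most $a+j$ nonzero parts.

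\section{Background on noncommutative symmetric functions}\label{sec:nsym}
\subsection{Compositions and composition tableaux}
A \emph{weak composition} is an element $\delta$ of some $\NN^m$. It is a \emph{composition} if no part is zero. Deleting the zeros of $\delta$ gives the composition $\delta^+$, and sorting $\delta$ into weakly decreasing order gives the partition $\widetilde\delta$.

Mason's bijection $\rho^{-1}$ \cite{Mason1} sends an SSRT $Q$ to a semistandard reverse composition tableau, as follows. Write the first column of $Q$ in increasing order from top to bottom. Then, for $i=2,3,\ldots$, take the entries of column $i$ in decreasing order, and append each to the topmost row that currently has length $i-1$ and ends in a weakly larger entry.

For an $m$-tuple $\bW$, define $\key(\bW)\in\NN^m$ by letting its $r$-th part be the length of the row of $\rho^{-1}(Q(\bW))$ that begins with $r$, or $0$ if there is no such row. It is a rearrangement of $\sha(\bW)$. Note that the first part of $\key(\bW)$ belongs to the rightmost row of $\bW$.

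\subsection{Demazure atoms}
Let $s_i$ exchange the variables $z_i$ and $z_{i+1}$, and put $\pi_if=(z_if-z_{i+1}s_if)/(z_i-z_{i+1})$. The \emph{Demazure characters} $\dem_\delta$ and \emph{Demazure atoms} $\atom_\delta$, for $\delta\in\NN^m$, both equal $z^\delta$ when $\delta$ is a partition, and satisfy
\[
\dem_{s_i\delta}=\pi_i\dem_\delta,\qquad \atom_{s_i\delta}=(\pi_i-1)\atom_\delta\qquad\text{if }\delta_i>\delta_{i+1}.
\]
The atoms form a basis of $\ZZ[z_1,\ldots,z_m]$. By \cite{Mason2,HLMvW}, $\atom_\delta$ is the generating function of the composition tableaux of shape $\delta^+$ whose first column is $\{r:\delta_r>0\}$. Hence, by RSK, for \emph{any} tableau $T$ of shape $\widetilde\delta$,
\begin{equation}\label{eq:mason}
\atom_\delta=\sum_{\substack{\bW=(R_m,\ldots,R_1)\\ P(\bW)=T,\ \key(\bW)=\delta}}z_1^{|R_1|}\cdots z_m^{|R_m|}.
\end{equation}
Put $z'=(z_1,\ldots,z_a)$ and $z''=(z_{a+1},\ldots,z_n)$. For $\delta\in\NN^n$ define integers $B_{\alpha\beta}^{\delta}$ by
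\[
\atom_\delta(z',z'')=\sum_{\alpha\in\NN^a,\ \beta\in\NN^b}B_{\alpha\beta}^{\delta}\,\atom_\alpha(z')\,\atom_\beta(z'').
\]

\subsection{Noncommutative Schur functions}
The \emph{quasisymmetric Schur function} $\qs_\gamma$ is given in $m$ variables by the sum of the $\atom_\delta$ with $\delta\in\NN^m$ and $\delta^+=\gamma$ \cite{HLMvW}. The \emph{noncommutative Schur functions} $\ncs_\alpha$ form the dual basis of the algebra of noncommutative symmetric functions \cite{BLvW}. Since product and coproduct are dual,
\[
\qs_\gamma(z',z'')=\sum_{\alpha,\beta}C_{\alpha\beta}^{\gamma}\,\qs_\alpha(z')\,\qs_\beta(z'').
\]
If $\alpha$ and $\beta$ are compositions of lengths $a$ and $b$, then taking the coefficient of $\atom_\alpha(z')\atom_\beta(z'')$ gives
\begin{equation}\label{eq:CB}
C_{\alpha\beta}^{\gamma}=\sum_{\delta\in\NN^n,\ \delta^+=\gamma}B_{\alpha\beta}^{\delta}.
\end{equation}

\section{Operators on compositions and comparators}\label{sec:operators}
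Let $\delta$ be a weak composition and $i\geq1$. The operator $\down_i$ lowers the rightmost part equal to $i$ by one, and $\add_i$ raises the leftmost part equal to $i-1$ by one. Zeros are kept, and the result is undefined if there is no such part. The box-adding operators and jdt operators of \cite{BLvW,Tewari} take the following form on weak compositions (compare \cite{TvW}):
\[
t_i(\delta)=\add_i(0,\delta),\qquad u_i(\delta)=\bigl(\down_1\down_2\cdots\down_{i-1}(\delta),\,i\bigr).
\]
For $I=\{i_1<\cdots<i_r\}$ put $\down_I=\down_{i_1}\cdots\down_{i_r}$ and $\add_I=\add_{i_r}\cdots\add_{i_1}$, where the rightmost factor acts first. Observe that $\down_i$ and $\down_j$ commute when $|i-j|\geq2$.

A \emph{ranking} of $\delta\in\NN^m$ is a list $w=(w_1,\ldots,w_m)$ of its indices with $\delta_{w_1}\geq\cdots\geq\delta_{w_m}$. We say that \emph{place} $k$ holds the \emph{label} $w_k$ and has \emph{value} $\delta_{w_k}$. A ranking and $\widetilde\delta$ together determine $\delta$. In the \emph{standard} ranking, labels of equal value appear in increasing order.

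The \emph{comparator} $\cmp_k$ acts on a list by putting the entries in places $k$ and $k+1$ into weakly increasing order. Comparators commute with any weakly increasing relabelling of the entries.

\begin{Example}
The standard ranking of $(1,4,2)$ is $(2,3,1)$. The comparator $\cmp_1$ fixes this list, and $\cmp_2$ sends it to $(2,1,3)$.
\end{Example}

\section{Statement of main results}\label{sec:results}
\subsection{The hive rule}
Let $\alpha\in\NN^a$ and $\beta\in\NN^b$, put $\lambda=\widetilde\alpha$ and $\mu=\widetilde\beta$, and let $X\in\Hive(\lambda,\mu,\nu)$. Each of the next two algorithms builds a list of length $n$.

\begin{Algorithm}[Head]\label{alg:head}\hfill
\begin{enumerate}[(i)]
\item Start with the standard ranking of $\alpha$.
\item For $j=1,\ldots,b$: put $\infty$ at the front of the list, and then for $k=1,\ldots,a+j-1$ apply $\cmp_k$ if $x_{k,j}=0$.
\item Define $\head_X(\alpha)\in\NN^a$ by letting its $r$-th part be $\nu_k$, where $k$ is the final place of the label $r$.
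\end{enumerate}
\end{Algorithm}

\begin{Algorithm}[Tail]\label{alg:tail}\hfill
\begin{enumerate}[(i)]
\item Start with the standard ranking of $\beta$.
\item For $i=a,\ldots,1$: put $0$ at the end of the list, and then for $j=n-i,\ldots,1$ apply $\cmp_j$ if $y_{i+j,j}=0$.
\item Define $\tail_X(\beta)\in\NN^b$ by letting its $r$-th part be $\nu_k$, where $k$ is the final place of the label $r$.
\end{enumerate}
\end{Algorithm}

We write $\alpha*_X\beta\in\NN^n$ for the concatenation $(\head_X(\alpha),\tail_X(\beta))$.

\begin{Theorem}[Hive rule]\label{thm:hive}
For all $\alpha\in\NN^a$, $\beta\in\NN^b$ and $\delta\in\NN^n$,
\[
B_{\alpha\beta}^{\delta}=\#\{X\in\Hive_\ZZ(\widetilde\alpha,\widetilde\beta,\widetilde\delta):\alpha*_X\beta=\delta\}.
\]
If $\alpha$ and $\beta$ are compositions, then
\[
\ncs_\alpha\cdot\ncs_\beta=\sum_{\nu}\ \sum_{X\in\Hive_\ZZ(\widetilde\alpha,\widetilde\beta,\nu)}\ncs_{(\alpha*_X\beta)^+}.
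\]
\end{Theorem}

The algorithms ask only whether certain inequalities in \eqref{eq:hive} are tight, and they ask this $O(n^2)$ times, however large the parts are. In particular, $\alpha*_X\beta$ is constant on the relative interior of each face of the hive polytope.

\begin{Example}
Let $\alpha=(1,4,2)$, $\beta=(1,2)$ and $\nu=(5,3,2,0,0)$. There are two integer hives, and the algorithms give the following.
\[
\begin{array}{c|c|c|c}
\text{nonzero entries of }X&\text{head list}&\text{tail list}&\alpha*_X\beta\\ \hline
x_{1,1}=x_{2,1}=x_{3,2}=1&(\infty,2,\infty,1,3)&(2,0,1,0,0)&(0,3,0,2,5)\\
x_{1,1}=x_{2,2}=x_{3,1}=1&(\infty,\infty,2,1,3)&(1,2,0,0,0)&(0,2,0,5,3)
\end{array}
\]
So this $\nu$ contributes $\ncs_{(3,2,5)}+\ncs_{(2,5,3)}$ to $\ncs_{(1,4,2)}\cdot\ncs_{(1,2)}$. This agrees with the example in \cite[Section 3]{RT}, where compositions are written in reverse.
\end{Example}

\subsection{Polynomiality}
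By an \emph{arrangement} we mean a finite set of rational linear forms. Its \emph{faces} are the nonempty sets obtained by prescribing the sign ($+$, $0$ or $-$) of each form.

\begin{Theorem}\label{thm:poly}\hfill
\begin{enumerate}[(1)]
\item Fix the lengths of $\alpha$, $\beta$ and $\gamma$. There is an arrangement on each face of which $C_{\alpha\beta}^{\gamma}$ is a polynomial in the parts of $\alpha,\beta,\gamma$. The same holds for $B_{\alpha\beta}^{\delta}$.
\item For fixed $\alpha,\beta,\gamma$, the function $N\mapsto C_{N\alpha,N\beta}^{N\gamma}$ agrees with a polynomial for all $N\geq1$.
\item Let $\lambda=\widetilde\alpha$, $\mu=\widetilde\beta$ and $c_{\lambda\mu}^{\nu}\neq0$. Then there is a rearrangement $\gamma$ of $\nu^+$, necessarily unique, such that $C_{N\alpha,N\beta}^{N\gamma}/c_{N\lambda,N\mu}^{N\nu}\to1$ as $N\to\infty$.
\end{enumerate}
\end{Theorem}

\begin{Example}
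Let $\alpha=(2N,N)$, $\beta=(N,2N)$ and $\nu=(3N,2N,N,0)$. The hives have rows $(N,0)$, $(t,N-t)$, $(N-t,t)$, $(0,0)$ with $0\leq t\leq N$. Here $y_{2,1}=y_{3,1}=t$, $y_{3,2}=N-t$ and $y_{4,2}=N$. The tail is $(3N,2N)$ for $t=0$, it is $(2N,3N)$ for $0<t<N$, and it is $(N,3N)$ for $t=N$. So this $\nu$ contributes
\[
\ncs_{(N,3N,2N)}+(N-1)\,\ncs_{(N,2N,3N)}+\ncs_{(2N,N,3N)}.
\]
The middle coefficient shows that saturation fails for the numbers $C_{\alpha\beta}^{\gamma}$.
\end{Example}

\subsection{Right Pieri rules}
For a partition $\mu$, let $\bar\mu$ be obtained by deleting its first column.

\begin{Theorem}\label{thm:mult}
Let $\alpha$ and $\beta$ be compositions of lengths $a$ and $b$, and put $\lambda=\widetilde\alpha$ and $\mu=\widetilde\beta$.
\begin{enumerate}[(1)]
\item If $C_{\alpha\beta}^{\gamma}\neq0$, then $\gamma$ has at least $b$ parts and $C_{\alpha\beta}^{\gamma}\leq c_{\lambda\bar\mu}^{\xi}$, where $\xi$ is obtained by lowering each of the last $b$ parts of $\gamma$ by one and sorting.
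\item We have $\max_\gamma C_{\lambda\mu}^{\gamma}=\max_\xi c_{\lambda\bar\mu}^{\xi}$.
\item For fixed $\beta$, the maximum of $C_{\alpha\beta}^{\gamma}$ over all compositions $\alpha$ and $\gamma$ is $f^{\bar\mu}$.
\end{enumerate}
\end{Theorem}

Since $f^{\bar\mu}=1$ exactly when $\bar\mu$ is empty, a row or a column, we obtain the full extent of the multiplicity-free right Pieri rule.

\begin{Corollary}\label{cor:pieri}
The product $\ncs_\alpha\cdot\ncs_\beta$ is multiplicity-free for every $\alpha$ if and only if at most one part of $\beta$ exceeds $1$, or no part of $\beta$ exceeds $2$. For these $\beta$, the terms of the expansion in Theorem \ref{thm:hive} are pairwise distinct.
\end{Corollary}

Parts (1) and (2) also show that $\ncs_\alpha\cdot\ncs_\beta$ is multiplicity-free for all rearrangements $\alpha$ of $\lambda$ and $\beta$ of $\mu$ if and only if the classical product $s_\lambda s_{\bar\mu}$ is multiplicity-free. Such classical products were classified by Stembridge \cite{Stembridge}. We do not classify the individual multiplicity-free pairs $(\alpha,\beta)$.

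\section{Proof of validity of the hive rule}\label{sec:proof}
We will compute the key of a concatenation $(\bV,\bU)$ in two ways: by prepending $\bV$ to $\bU$, and by appending $\bU$ to $\bV$. The first computation gives the head and the second gives the tail.

\subsection{Attaching a letter or a row}
Our first lemma restates known results. Its second half is the main theorem of \cite{Tewari}, read at the level of shapes and first columns.

\begin{Lemma}\label{lem:letter}
Let $W$ be a word and $v$ a letter.
\begin{enumerate}[(1)]
\item If the box $\sha(Wv)/\sha(W)$ is in column $i$, then $\key(Wv)=t_i(\key(W))$.
\item If the box $\sha(vW)/\sha(W)$ is in column $i$, then $\key(vW)=u_i(\key(W))$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) We obtain $Q(Wv)$ from $Q(W)$ by raising all entries by one and writing $1$ in the new box. If $i=1$, then $\rho^{-1}$ puts this $1$ in a new top row. Otherwise the $1$ is the last entry of its column to be placed, and it extends the topmost remaining row of length $i-1$. No entry can be placed to its right, so nothing else changes.

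(2) By Subsection \ref{sub:insertion}, $Q(vW)$ comes from $Q(W)$ by a backward slide starting in column $i$. By \cite[Algorithms 5.1 and 5.2, Theorem 5.3]{Tewari}, the effect on the composition tableau is as follows. For $j=i-1,\ldots,1$, one entry is removed from column $j$ and the remaining entries of that column are rearranged, so that the bottommost row of length $j$ loses its last box. For $j=1$ that row is simply deleted and no other entry moves. Finally a row of length $i$ is added at the bottom. Its first box is the vacated corner, which receives $|W|+1$. Every surviving row keeps its first entry, so the key changes by $u_i$.
\end{proof}

\begin{Lemma}\label{lem:row}
Let $\bW$ be a tuple with key $\delta$, and let $R$ be a row.
\begin{enumerate}[(1)]
\item If $I$ is the set of columns of $\sha(\bW,R)/\sha(\bW)$, then $\key(\bW,R)=\add_I(0,\delta)$.
\item If $I$ is the set of columns of $\sha(R,\bW)/\sha(\bW)$, then $\key(R,\bW)=\down_{[M]\setminus I}(\delta,M)$ for every $M$ with $I\subseteq[M]$.
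\end{enumerate}
\end{Lemma}
\begin{proof}
Both claims are clear for empty $R$, so let $I=\{i_1<\cdots<i_r\}$ with $r\geq1$. Write $\bW=(R_m,\ldots,R_1)$ and $W=R_m\cdots R_1$. Then $Q(W)$ is the standardization of $Q(\bW)$ in which equal entries are made to decrease from left to right. This preserves every comparison made by $\rho^{-1}$. So if $\epsilon=\key(W)$ is cut into consecutive blocks of sizes $|R_1|,\ldots,|R_m|$, then each block has at most one nonzero part, and $\delta$ is the list of block sums. Passing to block sums commutes with every $\down_i$, and with $\add_i$ for $i\geq2$.

(1) Since $i_2,\ldots,i_r\geq2$, Lemma \ref{lem:letter} gives $\key(WR)=t_{i_r}\cdots t_{i_1}(\epsilon)=(0^{r-1},\add_I(0,\epsilon))$. If $\add_1$ occurs, it acts first and changes the leading zero of $(0,\epsilon)$. Now take block sums.

(2) Put $p=i_r$. We claim that
\begin{equation}\label{eq:ustrip}
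u_{i_r}\cdots u_{i_1}(\epsilon)=\bigl(\down_{[p]\setminus I}(\epsilon),0^{r-1},p\bigr).
\end{equation}
For $r=1$ this is the definition. For $r>1$ put $q=i_{r-1}$, and apply $u_p$ to $(\down_{[q]\setminus I}(\epsilon),0^{r-2},q)$. The operators $\down_{p-1},\ldots,\down_{q+1}$ act on the initial segment. They commute with $\down_{[q]\setminus I}$, whose indices are at most $q-1$. Then $\down_q,\ldots,\down_1$ lower the last part to zero, and $p$ is appended. This proves \eqref{eq:ustrip}. By Lemma \ref{lem:letter}, taking block sums gives $\key(R,\bW)=(\down_{[p]\setminus I}(\delta),p)$. This equals $\down_{[M]\setminus I}(\delta,M)$, because $\down_M,\ldots,\down_{p+1}$ lower the last part from $M$ to $p$ and the other operators do not touch it.
\end{proof}

Next we replace these products of operators by single passes of comparators.

\begin{Lemma}\label{lem:pass}
Let $w$ be any ranking of $\delta\in\NN^m$, and put $\kappa=\widetilde\delta$. Let $\eta\in\NN^{m+1}$ be such that $\eta/\kappa$ is a horizontal strip, with column set $I$, and let $M>\eta_1$.
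\begin{enumerate}[(1)]
\item Start with the list $(m+1,w)$, and for $k=1,\ldots,m$ apply $\cmp_k$ if $\eta_k=\kappa_k$. The result is a ranking of $\down_{[M]\setminus I}(\delta,M)$.
\item Start with the list $(w,0)$, and for $j=m,\ldots,1$ apply $\cmp_j$ if $\eta_{j+1}=\kappa_j$. The result is a ranking of $\add_I(0,\delta)$, whose parts are indexed by $0,\ldots,m$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $\kappa_0=M$ and $\kappa_{m+1}=0$.

(1) The set $[M]\setminus I$ is the disjoint union of the integer intervals $(\eta_{k+1},\kappa_k]$ for $0\leq k\leq m$. We treat them in stages $k=0,\ldots,m$. In stage $k$ we first apply $\cmp_k$ to the list if $k\geq1$ and $\eta_k=\kappa_k$. We then apply $\down_{\kappa_k},\ldots,\down_{\eta_{k+1}+1}$, in this order, to the weak composition. We show by induction that before stage $k$ the list is a ranking with values
\[
(\eta_1,\ldots,\eta_k,\kappa_k,\kappa_{k+1},\ldots,\kappa_m).
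\]
This holds for $k=0$. The comparator in stage $k$ involves two places of equal value, so it preserves the property. If $\eta_{k+1}=\kappa_k$, then nothing more happens and the induction continues.

Suppose $\eta_{k+1}<\kappa_k$. As $\kappa_{k+1}\leq\eta_{k+1}$, the places of value $\kappa_k$ are $r,\ldots,k+1$ for some $r$. For $r\leq s\leq k$ we have $\kappa_k=\eta_s\geq\kappa_s\geq\kappa_k$, so $\eta_s=\kappa_s$. Hence $\cmp_r,\ldots,\cmp_k$ have all been applied, in this order, and place $k+1$ holds the largest label in these places. Therefore $\down_{\kappa_k}$ lowers the part with that label. No other part lies strictly between $\eta_{k+1}$ and $\kappa_k$, so the remaining operators of this stage lower the same part to $\eta_{k+1}$. This completes the induction.

(2) The set $I$ is the disjoint union of the intervals $(\kappa_j,\eta_j]$. In stage $j$, for $j=m+1,\ldots,1$, apply $\cmp_j$ if $j\leq m$ and $\eta_{j+1}=\kappa_j$, and then apply $\add_{\kappa_j+1},\ldots,\add_{\eta_j}$. We show that before stage $j$ the list is a ranking with values $(\kappa_1,\ldots,\kappa_j,\eta_{j+1},\ldots,\eta_{m+1})$. As before, only the case $\eta_j>\kappa_j$ needs an argument. As $\kappa_{j-1}\geq\eta_j$, the places of value $\kappa_j$ are $j,\ldots,r$ for some $r$. For $j\leq s<r$ we have $\kappa_j\geq\kappa_s\geq\eta_{s+1}=\kappa_j$. Hence $\cmp_{r-1},\ldots,\cmp_j$ have all been applied, and place $j$ holds the smallest label in these places. The part with that label is raised by $\add_{\kappa_j+1}$. No other part lies strictly between $\kappa_j$ and $\eta_j$, so it is raised all the way to $\eta_j$.
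\end{proof}

\subsection{Separating the head from the tail}
The following observation lets us use different representatives of the Knuth classes for the two halves of a key.

\begin{Lemma}\label{lem:separate}
Let $\bU$ be an $a$-tuple and $\bV$ a $b$-tuple. The first $a$ parts of $\key(\bV,\bU)$ depend only on $P(\bV)$ and $\bU$. The last $b$ parts depend only on $\bV$ and $P(\bU)$.
\end{Lemma}
\begin{proof}
Starting from $\key(\bV)$, append the rows of $\bU$ using Lemma \ref{lem:row}(1). The column sets that occur depend only on $P(\bV)$ and $\bU$. At any moment the weak composition has the form $(\epsilon,\delta)$, where $\delta$ consists of the last $b$ parts. If $\epsilon$ has a part $i-1$, then $\add_i$ replaces $\epsilon$ by $\add_i(\epsilon)$. Otherwise it leaves $\epsilon$ alone. So the evolution of $\epsilon$, which is initially empty, does not involve $\delta$. This proves the first claim.

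For the second, start from $\key(\bU)$ and prepend the rows of $\bV$ using Lemma \ref{lem:row}(2), with a fixed large $M$. The column sets depend only on $\bV$ and $P(\bU)$. Since $\down_i$ acts on the rightmost part equal to $i$, the evolution of the appended parts does not involve the first $a$ parts.
\end{proof}

Now fix $X\in\Hive_\ZZ(\lambda,\mu,\nu)$. Prepending rows $1,\ldots,j$ of $V_X$ to $Y_\lambda$ gives a reverse lattice word, whose shape is its content $\lambda^{(j)}$. Appending the rows of $Y_\lambda$ to $V_X$ also gives shapes that are linear in the hive coordinates. For $0\leq i\leq a$ put
\[
G_i=P\bigl(V_X\,a^{\lambda_a}\cdots(i+1)^{\lambda_{i+1}}\bigr),
\]
where exponents denote repeated letters, and let $\eta^{(i)}$ be the shape of $G_i$.

\begin{Lemma}\label{lem:chain}
Row $j$ of $G_i$ consists of $x_{k,j}$ letters $k$ for each $k<i+j$, followed by $\lambda^{(j)}_{i+j}$ letters $i+j$. Consequently, for $1\leq i\leq a$ and $j\geq1$,
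\[
\eta^{(i)}_j-\eta^{(i-1)}_{j+1}=y_{i+j,j}.
\]
\end{Lemma}
\begin{proof}
The description holds for $G_a=V_X$, since $x_{k,j}=0$ for $k>a+j$ and $\lambda^{(j-1)}_{a+j}=0$. Assume it for $G_i$, and insert $\lambda_i$ letters $i$. We claim that row $j$ receives exactly $\lambda^{(j-1)}_k$ letters, all equal to $k=i+j-1$. This is true for $j=1$. Suppose it is true for $j$. The only letters of row $j$ exceeding $k$ are $\lambda^{(j)}_{k+1}$ copies of $k+1$. By \eqref{eq:hive} they are all bumped, which proves the claim for $j+1$. Afterwards row $j$ ends in $x_{k,j}+\lambda^{(j-1)}_k=\lambda^{(j)}_k$ letters $k$, and its smaller letters are unchanged. This is the description of $G_{i-1}$.

Finally, with $k=i+j$,
\[
\eta^{(i)}_j-\eta^{(i-1)}_{j+1}
=\Bigl(\sum_{r<k}x_{r,j}+\lambda^{(j)}_k\Bigr)-\Bigl(\sum_{r<k}x_{r,j+1}+\lambda^{(j+1)}_k\Bigr)=y_{k,j}.\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:concat}
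Let $\bU$ be an $a$-tuple with $P(\bU)=Y_\lambda$ and key $\alpha$. Let $\bV$ be a $b$-tuple with $P(\bV)=V_X$ and key $\beta$. Then $\key(\bV,\bU)=\alpha*_X\beta$.
\end{Proposition}
\begin{proof}
To find the first $a$ parts, Lemma \ref{lem:separate} allows us to replace $\bV$ by the tuple of rows of $V_X$. Prepend these rows to $\bU$. Row $j$ changes the shape from $\lambda^{(j-1)}$ to $\lambda^{(j)}$, and $\lambda^{(j)}_k=\lambda^{(j-1)}_k$ exactly when $x_{k,j}=0$. By Lemmas \ref{lem:row}(2) and \ref{lem:pass}(1) with $m=a+j-1$, a ranking of the key is updated by pass $j$ of Algorithm \ref{alg:head}, except that the new label is $a+j$. Replacing all labels greater than $a$ by $\infty$ commutes with the comparators. The final shape is $\nu$, so the first $a$ parts are $\head_X(\alpha)$.

To find the last $b$ parts, keep the original $\bV$ and replace $\bU$ by $(a^{\lambda_a},\ldots,1^{\lambda_1})$. Append these rows to $\bV$. The row $i^{\lambda_i}$ changes the shape from $\eta^{(i)}$ to $\eta^{(i-1)}$. Keep the labels $1,\ldots,b$ for the original parts, and label the new parts $0,-1,-2,\ldots$. By Lemmas \ref{lem:row}(1), \ref{lem:pass}(2) and \ref{lem:chain} with $m=n-i$, a ranking of the key is updated by pass $i$ of Algorithm \ref{alg:tail}, once all nonpositive labels are replaced by $0$. So the last $b$ parts are $\tail_X(\beta)$.
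\end{proof}

Atoms are nonzero, so by \eqref{eq:mason} such tuples exist for all rearrangements $\alpha$ of $\lambda$ and $\beta$ of $\mu$. In particular, $\alpha*_X\beta$ is always a rearrangement of $\nu$.

\begin{proof}[Proof of Theorem \ref{thm:hive}]
Put $\nu=\widetilde\delta$ and use \eqref{eq:mason} with $T=Y_\nu$. Split each $n$-tuple as $(\bV,\bU)$, where $\bU$ consists of the $a$ rightmost rows. A suffix of a reverse lattice word is reverse lattice. So by \eqref{eq:companion}, we have $P(\bV,\bU)=Y_\nu$ if and only if $P(\bU)=Y_\lambda$ and $P(\bV)=V_X$ for some partitions $\lambda\in\NN^a$, $\mu\in\NN^b$ and some $X\in\Hive_\ZZ(\lambda,\mu,\nu)$.

Group the pairs $(\bV,\bU)$ by $X$ and by the keys $\alpha$ of $\bU$ and $\beta$ of $\bV$. By Proposition \ref{prop:concat}, every pair in a group has key $\alpha*_X\beta$. By \eqref{eq:mason} with $T=Y_\lambda$ and with $T=V_X$, the generating function of the group is $\atom_\alpha(z')\atom_\beta(z'')$. This proves the formula for $B_{\alpha\beta}^{\delta}$. The product formula follows from \eqref{eq:CB}.
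\end{proof}

\section{Polynomiality of the structure constants}\label{sec:poly}
The hive rule gives a quasi-polynomial, and a constant term formula will show that it has no periodicity. This strategy follows Rassart \cite{Rassart}. Alexandersson \cite{Alexandersson} has used it, together with divided differences, for stretched coefficients of Demazure characters. We need two known results.

Let $A$ be an integer matrix whose kernel contains no nonzero nonnegative vector. Its \emph{vector partition function} $\varphi_A(v)$ counts the nonnegative integer solutions $g$ of $Ag=v$. A \emph{quasi-polynomial} is a function that is polynomial on each coset of some sublattice of finite index.

\begin{Theorem}[see \cite{Sturmfels}]\label{thm:vpf}
There is an arrangement on each face of which $\varphi_A$ agrees with a quasi-polynomial. If $A$ is totally unimodular, these can be taken to be polynomials.
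\end{Theorem}

\begin{Theorem}[Fu and Lascoux \cite{FL}]\label{thm:FL}
For $\epsilon\in\NN^m$ put
\[
D_\epsilon(z_1,\ldots,z_m)=\dem_{(\epsilon_m,\ldots,\epsilon_1)}(z_m^{-1},\ldots,z_1^{-1})\prod_{i<j}(1-z_i/z_j).
\]
For $\delta\in\NN^m$, the constant term of $\atom_\delta D_\epsilon$ is $1$ if $\delta=\epsilon$, and $0$ otherwise.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
(1) By \eqref{eq:CB} it is enough to treat $B(p)=B_{\alpha\beta}^{\delta}$, where $p=(\alpha,\beta,\delta)\in\NN^{2n}$. Begin with the arrangement of all coordinates and all differences of two coordinates, and fix one of its faces $F_0$ in the nonnegative orthant. On $F_0$ the standard rankings are constant, and $\lambda=\widetilde\alpha$, $\mu=\widetilde\beta$, $\nu=\widetilde\delta$ are linear in $p$.

On $F_0$, whether $\alpha*_X\beta=\delta$ depends only on which of the forms tested in Algorithms \ref{alg:head} and \ref{alg:tail} vanish at $X$. By Theorem \ref{thm:hive} and inclusion-exclusion, $B(p)$ is therefore a fixed integer combination of the numbers of integer hives on which a given set of these forms vanishes. After adding slack variables, each such number is a vector partition function evaluated at a linear function of $p$. The condition on the kernel holds because the entries of $X$ sum to $|\mu|$. By Theorem \ref{thm:vpf}, we can enlarge the arrangement so that $B$ is a quasi-polynomial on each face inside $F_0$.

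Next, by Theorem \ref{thm:FL}, $B(p)$ is the constant term of $\atom_\delta(z',z'')D_\alpha(z')D_\beta(z'')$. On $F_0$, the atom and the two Demazure characters occurring here arise from the monomials with exponents $\nu$, $\lambda$ and $\mu$ by fixed sequences of operators $\pi_i-1$ and $\pi_i$. Writing out these operators expresses the product as a fixed finite sum of terms
\[
\pm\frac{z^{L(p)+v}}{\prod_{(i,j)\in E}(1-z_i/z_j)},
\]
where $L$ is an integer linear map, $v\in\ZZ^n$, and $E$ is a multiset of pairs with $i<j$. Expand each factor of the denominator as a geometric series in $z_i/z_j$. The constant term of the displayed expression is $\pm\varphi_E(-L(p)-v)$, where $\varphi_E$ is the vector partition function of the vectors $e_i-e_j$ with $(i,j)\in E$. These vectors are the columns of the incidence matrix of an acyclic directed graph, which is totally unimodular. So $\varphi_E$ is polynomial on the faces of some arrangement. For each term, and each form $h$ in the arrangement of its $\varphi_E$, add $h\circ L$ to our arrangement.

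Let $F\subseteq F_0$ be a face of the final arrangement, and choose an integer point $p_0\in F$. Each $h\circ L$ has constant sign on $F$. So for a large integer $M$, each $h(L(p)+v)$ has constant sign for $p$ in the subset $Mp_0+F$ of $F$. Thus $B$ agrees with one polynomial on the integer points of $Mp_0+F$. If a coset of a sublattice of finite index meets $F$, then its intersection with $Mp_0+F$ is Zariski dense in the span of $F$. Since $B$ is a quasi-polynomial on $F$, it agrees with this polynomial on all integer points of $F$.

(2) The positive multiples of a point lie in a single face, so this follows from (1).

(3) Let $d$ be the dimension of $\Hive=\Hive(\lambda,\mu,\nu)$, and let $\gamma$ be the value of $(\alpha*_X\beta)^+$ on its relative interior. We have $\Hive(N\lambda,N\mu,N\nu)=N\Hive$, and all integer points in the relative interior of $N\Hive$ contribute to $N\gamma$. If $d=0$ there are no other points. Otherwise, since $\Hive$ contains an integer point, the number of integer points in $N\Hive$ is asymptotic to a positive multiple of $N^d$, and only $O(N^{d-1})$ of them lie on the boundary.
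\end{proof}

\section{The multiplicity-free right Pieri rules}\label{sec:mult}
In this section $\alpha$ and $\beta$ are compositions. For an integer hive $X$, let $p_1<\cdots<p_b$ be the first column of $V_X$. Thus $p_j$ is the least $k$ with $x_{k,j}>0$, and $p_j\leq a+j$.

\begin{Lemma}\label{lem:column}
At the end of Algorithm \ref{alg:head}, the symbols $\infty$ are in places $p_1,\ldots,p_b$. Hence $\tail_X(\beta)$ is a rearrangement of the positive integers $\nu_{p_1},\ldots,\nu_{p_b}$.
\end{Lemma}
\begin{proof}
Suppose that before pass $j$ the symbols $\infty$ are in places $p_1,\ldots,p_{j-1}$. In pass $j$, the comparators $\cmp_1,\ldots,\cmp_{p_j-1}$ carry the new $\infty$ to place $p_j$, and return the first $p_j-1$ old entries to their former places. These include all the old symbols $\infty$. The comparator $\cmp_{p_j}$ is not applied, so the later ones involve only finite labels. The first claim follows by induction. The second holds because $\alpha*_X\beta$ is a rearrangement of $\nu$, and $\nu_{p_j}\geq x_{p_j,j}>0$.
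\end{proof}

A comparator never reverses two entries that are already in increasing order. So if $\alpha$ is a partition then $\head_X(\alpha)$ is weakly decreasing, and if $\beta$ is a partition then $\tail_X(\beta)$ is weakly decreasing.

\begin{proof}[Proof of Theorem \ref{thm:mult}]
(1) Put $\nu=\widetilde\gamma$, and let $X$ be an integer hive with $(\alpha*_X\beta)^+=\gamma$. By Lemma \ref{lem:column}, the last $b$ parts of $\gamma$ are $\nu_{p_1},\ldots,\nu_{p_b}$ in some order. Let $\bar V$ be $V_X$ with its first column deleted. Since $V_X\equiv p_b\cdots p_1\bar V$, the word $p_b\cdots p_1\bar VY_\lambda$ is reverse lattice, and so is its suffix $\bar VY_\lambda$. The content $\nu-e_{p_1}-\cdots-e_{p_b}$ of this suffix is therefore a partition. It has the same parts as $\xi$, so it equals $\xi$. Hence $\bar VY_\lambda\equiv Y_\xi$. The first column of $V_X$ is determined by $\nu-\xi$, and so by $\gamma$. Thus $X\mapsto\bar V$ is injective, and \eqref{eq:companion} gives the bound.

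(2) One inequality is (1). For the other, take $\xi$ with $c_{\lambda\bar\mu}^{\xi}\neq0$ and put $\nu=\xi+(1^b)$. Let $\bar V$ be a tableau of shape $\bar\mu$ with $\bar VY_\lambda\equiv Y_\xi$. The entries in its $j$-th row are at least $j$, so adjoining a first column $1,\ldots,b$ gives a tableau $V$ of shape $\mu$. The word $b\cdots21\,\bar VY_\lambda$ is reverse lattice, so $V=V_X$ for some $X\in\Hive_\ZZ(\lambda,\mu,\nu)$. By Lemma \ref{lem:column} and the observation following it,
\[
\lambda*_X\mu=(\nu_{b+1},\ldots,\nu_n,\nu_1,\ldots,\nu_b).
\]
All $c_{\lambda\bar\mu}^{\xi}$ of these hives therefore contribute to the same $\gamma$.

(3) By \eqref{eq:companion}, $c_{\lambda\bar\mu}^{\xi}$ counts certain tableaux of shape $\bar\mu$ with a fixed content. Standardization is injective on these, so (1) gives $C_{\alpha\beta}^{\gamma}\leq f^{\bar\mu}$.

To attain the bound, take $a=|\beta|$ and $\alpha=\lambda=(a,a-1,\ldots,1)$, and put $\nu=\lambda+(1^a)$. There are $f^{\bar\mu}$ standard tableaux $V$ of shape $\mu$ with first column $1,\ldots,b$. For each of them $VY_\lambda$ is reverse lattice, because $V$ has distinct letters and $\lambda$ has distinct parts. So $V=V_X$ for some $X\in\Hive_\ZZ(\lambda,\mu,\nu)$, and $\head_X(\alpha)=(\nu_{b+1},\ldots,\nu_n)$ as in (2). It remains to show that $\tail_X(\beta)$ does not depend on $V$.

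For $k>b$ we have $y_{k,b}\geq x_{b,b}=1$. So Algorithm \ref{alg:tail} never applies $\cmp_b$, and the labels $1,\ldots,b$ stay in the first $b$ places. The first $b$ rows of $X$ form an identity matrix, so $y_{k,j}=0$ for $j<k\leq b$. Hence $\cmp_j$ is applied at every step $(i,j)$ with $i+j\leq b$. If such a step is followed later by a step $(i',j')$ with $i'+j'>b$, then $i'<i$, and so $j'\geq j+2$. The two comparators then commute. We may therefore postpone all steps with $i+j\leq b$ to the end. Since $a\geq b$, in order of application they are
\[
(\cmp_1),\ (\cmp_2,\cmp_1),\ \ldots,\ (\cmp_{b-1},\ldots,\cmp_1).
\]
This is insertion sort on the first $b$ places. Hence $\tail_X(\beta)=(\nu_1,\ldots,\nu_b)$ for all $f^{\bar\mu}$ choices of $V$.
\end{proof}

\begin{Remark}
Left multiplication behaves differently. Fix $\alpha$, let $b=|\alpha|$, and take $\beta=\mu=(b,\ldots,1)$ and $\nu=\mu+(1^b)$. By Lemma \ref{lem:column} and the observation following it, every hive has tail $(\nu_1,\ldots,\nu_b)$. So $C_{\alpha\mu}^{\nu}=c_{\lambda\mu}^{\nu}$, and this equals $f^{\lambda}$ because $\nu/\mu$ consists of $b$ boxes in distinct rows and columns. Thus only rows and columns have a multiplicity-free left Pieri rule. The additional cases in Corollary \ref{cor:pieri} are particular to multiplication on the right.
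\end{Remark}

\end{document}
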